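\documentclass[twocolumn,nofootinbib,amsmath,amssymb,a4paper]{revtex4}

\newcommand{\Bs}{B_{s}^{0}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{Improving the measurement of $CP$ violation in
$B_{s}^{0}\rightarrow\phi\phi$ with untagged decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An improved determination of the $CP$-violating phase $\phi_s$ and the direct
$CP$-violation parameter $|\lambda|$ in $\Bs\rightarrow\phi\phi$ is derived
from public data. The two triple-product asymmetries measured by LHCb with
37\,000 untagged decays are shown to fix both parameters. A combination with
the independent flavour-tagged measurement gives
$\phi_s=-0.058\pm0.064$~rad and $|\lambda|=1.023\pm0.023$. The smallest
previous uncertainties are 0.069~rad and 0.030. A likelihood in which the
acceptance cancels is also constructed. Its expected statistical uncertainty
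on $\phi_s$ from the same untagged sample is at most 0.094~rad, compared with
0.165~rad for the asymmetries. Polarisation-dependent phases are constrained
as well.
\end{abstract}

\maketitle

\section{Introduction}
The gluonic-penguin decay $\Bs\rightarrow\phi\phi$ is a null test of the
Standard Model (SM). The weak phases of mixing and decay almost cancel, and QCD
factorisation limits the remainder, $\phi_s$, to about 0.02~rad
\cite{bib:qcdf}. Libby predicted that a flavour-tagged analysis at LHCb would
reach a precision of $6^{\circ}$ with $2~\mathrm{fb}^{-1}$, for a phase common
to all polarisations \cite{bib:libby}. The most precise measurement so far is
such an analysis of $9~\mathrm{fb}^{-1}$ \cite{bib:lhcb23}:
\begin{equation}
\phi_s=-0.074\pm0.069~\mathrm{rad},\quad |\lambda|=1.009\pm0.030 .
\label{eqn:tagged}
\end{equation}
LHCb has since reported the time-integrated triple-product asymmetries of a
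larger sample recorded in 2024 \cite{bib:lhcb26}. They were presented as a test
of $CP$ symmetry, and the determination of $\phi_s$ was left to a future tagged
analysis.

Untagged decays are known to depend on the weak phase. Fleischer and Dunietz
showed that the width difference exposes it in the interference of $CP$-even
and $CP$-odd amplitudes \cite{bib:fd}, an effect used by D0 in
$\Bs\rightarrow J/\psi\phi$ \cite{bib:d0}. The untagged triple products of
$\Bs\rightarrow\phi\phi$ were analysed by Gronau and Rosner \cite{bib:gr} and
by Datta, Duraisamy and London \cite{bib:ddl}. The decay rate used below is
equivalent to theirs. The new step is to solve the two asymmetries of an
acceptance-biased sample for $\phi_s$ and $|\lambda|$ together, with their
covariance, and so to improve on Eqn.~(\ref{eqn:tagged}). Only public numbers
and analytic calculation are used, and the results are not those of the LHCb
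Collaboration.

Section~\ref{sec:lhcb} collects the inputs and Section~\ref{sec:rate} derives
the inversion. The main result is obtained in Section~\ref{sec:cp}. A more
efficient use of the same events is described in Section~\ref{sec:weights},
and unequal phases are treated in Section~\ref{sec:pol}.
Section~\ref{sec:conc} summarises the findings.

\section{The $\mathbf{LHCb}$ measurements}
\label{sec:lhcb}
The decay is described by the helicity angles $\theta_{1,2}$ of the two $K^+$
mesons and the angle $\Phi$ between the decay planes, collectively $\Omega$.
The asymmetries $A_U$ and $A_V$ are the mean signs of $U=\sin\Phi\cos\Phi$ and
$V=\sgn(\cos\theta_1\cos\theta_2)\sin\Phi$ among the selected signal decays.
The 2024 sample corresponds to $4.4~\mathrm{fb}^{-1}$ and contains 37\,000
decays with proper time $t>0.3$~ps. It gives \cite{bib:lhcb26}
\begin{align}
A_U&=0.0056\pm0.0054\,(\mathrm{stat})\pm0.0024\,(\mathrm{syst}),\nonumber\\
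A_V&=0.0038\pm0.0054\,(\mathrm{stat})\pm0.0024\,(\mathrm{syst}),
\label{eqn:data}
\end{align}
where LHCb takes the two systematic uncertainties to be fully correlated. The
yields are not corrected for acceptance. The sample has no events in common
with the 2011--2018 data behind Eqn.~(\ref{eqn:tagged}).

The transversity amplitudes $A_h$ ($h=0,\parallel,\perp$) have magnitudes
$a_h$, with $\sum_h a_h^2=1$. The index $k$ runs over the $CP$-even states $0$
and $\parallel$. The strong phases are defined as $\delta_k=\arg(A_\perp/A_k)$
and $\Delta=\delta_0-\delta_\parallel=\arg(A_\parallel/A_0)$. In this notation
the tagged fit gives \cite{bib:lhcb23}
\begin{align}
a_0^2&=0.384\pm0.008, & \delta_0&=2.769\pm0.106,\nonumber\\
a_\perp^2&=0.310\pm0.007, & \Delta&=2.463\pm0.030,
\label{eqn:inputs}
\end{align}
so that $a_\parallel^2=0.306$ and $\delta_\parallel=0.306$. The mean width and
the width difference are $\Gamma_s=0.658~\mathrm{ps}^{-1}$ and
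$\Delta\Gamma_s=\Gamma_L-\Gamma_H=0.083\pm0.005~\mathrm{ps}^{-1}$
\cite{bib:pdg}.

\section{Untagged rate and asymmetries}
\label{sec:rate}
The conventions are those of Ref.~\cite{bib:lhcb19}, which defines $\Phi$ in
the same way as Ref.~\cite{bib:lhcb26}. The total amplitude is
$A_0(t)g_0+A_\parallel(t)g_\parallel+iA_\perp(t)g_\perp$, where the real
functions $g_h$ are given by
\begin{align}
g_0&=3\cos\theta_1\cos\theta_2,\nonumber\\
g_\parallel+ig_\perp&=\tfrac{3}{\sqrt2}\sin\theta_1\sin\theta_2\,e^{i\Phi}.
\end{align}
They are orthonormal under $\langle\cdot\rangle$, the uniform average over
$\cos\theta_1$, $\cos\theta_2$ and $\Phi$. $CP$ violation is described by
$(q/p)\bar A_h/A_h=\eta_h\lambda_h$, with $\eta_k=1$, $\eta_\perp=-1$ and
$|q/p|=1$.

The light and heavy eigenstates contribute the amplitudes
\begin{equation}
L_h=\tfrac12A_h(1+\eta_h\lambda_h),\quad H_h=\tfrac12A_h(1-\eta_h\lambda_h).
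\label{eqn:LH}
\end{equation}
Their relative sign is opposite for an initial $\Bs$ and an initial
$\bar B_s^0$. They therefore add incoherently in the untagged rate, with
weights $e^{-\Gamma_Lt}$ and $e^{-\Gamma_Ht}$.

Until Section~\ref{sec:pol} a common value $\lambda_h=|\lambda|e^{-i\phi_s}$ is
assumed, as it is in Eqn.~(\ref{eqn:tagged}). Let $\ell=\ln|\lambda|$ and
\begin{equation}
C=-\tanh\ell,\quad S=\frac{\sin\phi_s}{\cosh\ell},\quad
D=\frac{\cos\phi_s}{\cosh\ell},
\end{equation}
so that $C^2+S^2+D^2=1$. After division by $1+|\lambda|^2$, the factors
$|1\pm\lambda|^2$ and $(1\pm\lambda^*)(1\mp\lambda)$ become $1\pm D$ and
$C\pm iS$. The untagged rate is then proportional to $w_++w_-$, where
\begin{widetext}
\begin{align}
w_+&=e^{-\Gamma_st}\left[\,|A_0g_0+A_\parallel g_\parallel|^2(\ch-D\,\sh)
+a_\perp^2g_\perp^2(\ch+D\,\sh)\right],\label{eqn:even}\\
w_-&=-2e^{-\Gamma_st}\,a_\perp g_\perp\sum_k a_kg_k
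\left(C\sin\delta_k\,\ch-S\cos\delta_k\,\sh\right),\label{eqn:odd}
\end{align}
\end{widetext}
$\ch=\cosh(\Delta\Gamma_st/2)$ and $\sh=\sinh(\Delta\Gamma_st/2)$. The terms
$w_+$ and $w_-$ are even and odd under the $CP$ map
$\Omega\rightarrow\bar\Omega=(\pi-\theta_1,\pi-\theta_2,-\Phi)$.

Let $\epsilon(t)$ be an arbitrary proper-time acceptance and let the angular
acceptance be flat. The selected yield is proportional to
$Z=\int\epsilon\,e^{-\Gamma_st}(\ch-bD\,\sh)\,dt$, where $b=1-2a_\perp^2$.
Define
\begin{equation}
s=\frac1Z\int\!\epsilon\,e^{-\Gamma_st}\,\sh\,dt,\quad
c=\frac1Z\int\!\epsilon\,e^{-\Gamma_st}\,\ch\,dt .
\label{eqn:sc}
\end{equation}
Since $c=1+bDs$, the acceptance enters through the single number $s$. This is
the average of $\sh/(\ch-bD\,\sh)$ over the selected decays, which is close to
$\Delta\Gamma_s/2$ times their mean proper time.

The signs of $U$ and $V$ are those of $g_\parallel g_\perp$ and $g_0g_\perp$.
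Each selects one term of Eqn.~(\ref{eqn:odd}), because its product with the
other term is odd in $\cos\theta_1$. The required averages are
$\langle|g_\parallel g_\perp|\rangle=2/\pi$ and
$\langle|g_0g_\perp|\rangle=\langle|g_0g_\parallel|\rangle=\sqrt2/\pi$. Hence
\begin{align}
A_U&=K_U\,(sS\cos\delta_\parallel-cC\sin\delta_\parallel),\nonumber\\
A_V&=K_V\,(sS\cos\delta_0-cC\sin\delta_0),
\label{eqn:forward}
\end{align}
with $K_U=4a_\parallel a_\perp/\pi=0.392$ and
$K_V=2\sqrt2a_0a_\perp/\pi=0.311$. These equations can be solved if and only if
$\sin\Delta\neq0$:
\begin{align}
sS&=\frac{1}{\sin\Delta}\left(\frac{A_U}{K_U}\sin\delta_0
-\frac{A_V}{K_V}\sin\delta_\parallel\right),\nonumber\\
cC&=\frac{1}{\sin\Delta}\left(\frac{A_U}{K_U}\cos\delta_0
-\frac{A_V}{K_V}\cos\delta_\parallel\right).
\label{eqn:inverse}
\end{align}
No expansion in $\phi_s$, $\ell$ or $\Delta\Gamma_s$ has been made. The system
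is singular for the factorisation value $\Delta=\pi$ adopted in
Ref.~\cite{bib:libby}. The measured value, however, has $\sin\Delta=0.628$, and
\begin{align}
sS&=1.479\,A_U-1.545\,A_V,\nonumber\\
cC&=-3.784\,A_U-4.890\,A_V .
\label{eqn:numeric}
\end{align}

The two asymmetries are counted in the same events and so are statistically
correlated. The correlation is not quoted in Ref.~\cite{bib:lhcb26}, but it can
be calculated. Up to terms quadratic in the asymmetries it is the mean of
$\sgn(UV)=\sgn(g_0g_\parallel)$. Only the $A_0$--$A_\parallel$ interference in
Eqn.~(\ref{eqn:even}) contributes, which gives
\begin{equation}
r=\frac{2\sqrt2}{\pi}\,a_0a_\parallel\cos\Delta\;(c-Ds).
\label{eqn:corr}
\end{equation}

\section{$\Bs\rightarrow\phi\phi$ $CP$ sensitivity}
\label{sec:cp}
Equation~(\ref{eqn:tagged}) selects the solution with $D>0$. It is sufficient
to set $D=1$ in $s$, $c$ and $r$, since they vary by less than 0.5\% for
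$|\phi_s|<0.3$. The experimental effects are treated as follows.
\begin{itemize}
\item The {\bf proper-time acceptance} is not tabulated in
Ref.~\cite{bib:lhcb26}, so it has to be assumed. A step at $t_0=0.3$~ps is
used. Then $\int\epsilon\,e^{-\Gamma t}dt=e^{-\Gamma t_0}/\Gamma$, which gives
$s=0.0777$, $c=1.030$, $r=-0.23$ and a mean proper time of 1.8~ps. Further
losses at short times raise $s$ and losses at long times lower it. An
uncertainty of 0.3~ps is assigned to the mean time. Together with that on
$\Delta\Gamma_s$, it gives $\sigma(s)=0.014$. For comparison, a sample with no
proper-time bias would have $s=0.065$.

\item The {\bf background} and the departure of the {\bf angular acceptance}
from uniformity are covered by the systematic uncertainties in
Eqn.~(\ref{eqn:data}). These are kept in full, although their largest part is
for the proper-time acceptance.

\item The {\bf $\mathbf{S}$-wave} amplitudes have the angular factors
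$\cos\theta_1+\cos\theta_2$ and $1$ \cite{bib:lhcb19}. Only their products with
$g_\perp$ are odd in $\Phi$, and these average to zero against both $\sgn\,U$
and $\sgn\,V$. The $S$-waves therefore only dilute the asymmetries by their
small share of the yield, which is neglected next to the 18\% uncertainty on
$s$.

\item A {\bf production asymmetry} $a_P$ restores the interference of the two
eigenstates. It shifts $A_{U,V}$ by at most
$K_{U,V}|a_P\int fe^{i\Delta m_st}dt|$, where $f=\epsilon\,e^{-\Gamma_st}/Z$
and $\Delta m_s=17.8~\mathrm{ps}^{-1}$. If $f$ has a single peak, integration
by parts bounds the integral by $2f_{\max}/\Delta m_s$. For
$f_{\max}\le1~\mathrm{ps}^{-1}$ and $|a_P|\le2\%$ the shift is below $10^{-3}$
and is neglected.

\item The {\bf strong phases} give the largest external uncertainty. By
Eqn.~(\ref{eqn:inverse}), a shift $d\delta$ of $\arg A_\perp$ changes $sS$ by
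$cC\,d\delta$, which amounts to 0.054~rad in $\phi_s$. The uncertainties on
$\Delta$ and $s$ contribute 0.008 and 0.006~rad, and those on $a_h$ are
negligible.
\end{itemize}

Equations~(\ref{eqn:data}) and (\ref{eqn:numeric}) give
$sS=0.0024\pm0.0128$ and $cC=-0.0398\pm0.0294$, with statistical uncertainties
only. The 2024 sample therefore yields
\begin{align}
\phi_s&=0.031\pm0.165\pm0.002\pm0.055~\mathrm{rad},\nonumber\\
\ell&=0.039\pm0.029\pm0.020\pm0.002,
\label{eqn:untagged}
\end{align}
where the uncertainties are statistical, systematic and external. The totals
are 0.174~rad and 0.035, with a correlation of $-0.14$. The systematic
uncertainty on $\phi_s$ is small because a common shift of $A_U$ and $A_V$
almost cancels in Eqn.~(\ref{eqn:numeric}).

Equations~(\ref{eqn:tagged}) and (\ref{eqn:untagged}) are combined as Gaussian
measurements $x_1$ and $x_2$ of $x=(\phi_s,\ell)$. The two entries of $x_1$ are
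taken to be uncorrelated. Their correlation with the inputs in
Eqn.~(\ref{eqn:inputs}) is also neglected. It vanishes in the $CP$-symmetric
limit, where the corresponding derivatives of the log-likelihood have opposite
$CP$ parity. The inverse covariance matrices are
\begin{equation}
W_1=\begin{pmatrix}210&0\\0&1111\end{pmatrix},\quad
W_2=\begin{pmatrix}33.7&23.4\\23.4&828\end{pmatrix}.
\end{equation}
The two measurements agree, with $\chi^2=0.8$ for two degrees of freedom. Their
average, $(W_1+W_2)^{-1}(W_1x_1+W_2x_2)$, gives the main result of this paper:
\begin{equation}
\phi_s=-0.058\pm0.064~\mathrm{rad},\quad |\lambda|=1.023\pm0.023,
\label{eqn:result}
\end{equation}
with a correlation of $-0.03$. The uncertainties are 7\% and 23\% smaller than
those in Eqn.~(\ref{eqn:tagged}), and the area of the joint confidence region
is 30\% smaller.

Table~\ref{tab:robust} shows the effect of changing the acceptance factor and
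the correlation between the systematic uncertainties. The central value of
$\phi_s$ moves by at most 0.004~rad, and both uncertainties stay below those of
Eqn.~(\ref{eqn:tagged}). In particular, the improvement does not rely on the
cancellation of the systematic uncertainties.

\begin{table}[t]
\begin{center}
\caption{\label{tab:robust} The combined result for different values of the
acceptance factor $s$ and of the correlation $\rho$ between the systematic
uncertainties on $A_U$ and $A_V$. The first row is the baseline.}
\begin{tabular}{cccc}\hline\hline
$s$ & $\rho$ & $\phi_s$ (rad) & $|\lambda|$ \\ \hline
0.078 & $+1$ & $-0.058\pm0.064$ & $1.023\pm0.023$ \\ \hline
0.064 & $+1$ & $-0.062\pm0.066$ & $1.023\pm0.023$ \\
0.092 & $+1$ & $-0.054\pm0.062$ & $1.023\pm0.023$ \\ \hline
0.078 & $0$  & $-0.059\pm0.065$ & $1.025\pm0.022$ \\
0.078 & $-1$ & $-0.060\pm0.065$ & $1.026\pm0.021$ \\ \hline
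\multicolumn{2}{c}{Ref.~\cite{bib:lhcb23}} & $-0.074\pm0.069$ &
$1.009\pm0.030$ \\ \hline\hline
\end{tabular}
\end{center}
\end{table}

\section{Event-by-event $CP$ sensitivity}
\label{sec:weights}
Counting gives all events the same weight, although the term containing $S$
grows with $t$ and varies with $\Omega$. Weighted observables are the usual
remedy \cite{bib:as,bib:ddf}, and they have been used to display the untagged
asymmetry in $\Bs\rightarrow J/\psi\phi$ \cite{bib:gershon}. Here the
acceptance is first eliminated, and the attainable precision is then bounded in
closed form.

Suppose only that the efficiency satisfies
$\epsilon(t,\Omega)=\epsilon(t,\bar\Omega)$. Given $t$ and the pair
$\{\Omega,\bar\Omega\}$, the probability that a decay lies at $\Omega$ is
$(1+w_-/w_+)/2$. The conditional log-likelihood is therefore
\begin{equation}
\ln\mathcal L=\sum_{\mathrm{events}}\ln\left(1+\frac{w_-}{w_+}\right)
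+\mathrm{const},
\label{eqn:cond}
\end{equation}
which contains neither the efficiency nor a flavour tag. The quantities $w_+$
and $Z$ depend on $C$ and $S$ only through $D$, which is stationary at $C=S=0$.
At that point Eqn.~(\ref{eqn:cond}) and the complete untagged log-likelihood
have the same derivatives per event, $u_S=\partial_Sw_-/w_+$ and
$u_C=\partial_Cw_-/w_+$. No Fisher information is lost by conditioning.

Let $E$ denote the expectation over selected decays. For a large number $N$ of
them, with $C$ free in the fit, the uncertainty at the SM point $C=S=0$ obeys
\begin{equation}
\frac{1}{N\sigma^2(\phi_s)}=\min_\beta E[(u_S-\beta u_C)^2].
\end{equation}
If a function $m(t,\Omega)$ has $\partial_CE[m]=0$, then
$\partial_SE[m]=E[m(u_S-\beta u_C)]$ for every $\beta$. The Cauchy--Schwarz
inequality gives
\begin{equation}
\sigma(\phi_s)\le\frac{\sqrt{E[m^2]}}{\sqrt N\,|\partial_SE[m]|}.
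\label{eqn:cs}
\end{equation}

This bound is evaluated for a flat angular acceptance with
\begin{equation}
m=t\,g_\perp(y_0g_0+y_\parallel g_\parallel),
\end{equation}
where $y_0=-2a_\parallel\sin\delta_\parallel=-0.333$ and
$y_\parallel=a_0\sin\delta_0=0.226$. Averages that are odd in $g_0$ vanish. The
others factorise into elementary integrals:
\begin{gather*}
\langle g_0^2g_\perp^2\rangle=\tfrac{9}{25},\quad
\langle g_\parallel^2g_\perp^2\rangle=\tfrac{18}{25},\\
\langle g_0^4g_\perp^2\rangle=9\kappa,\quad
\langle g_0^2g_\parallel^2g_\perp^2\rangle=2\kappa,\quad
\langle g_0^2g_\perp^4\rangle=6\kappa,\\
\langle g_\parallel^4g_\perp^2\rangle=\langle g_\parallel^2g_\perp^4\rangle
=18\kappa,\qquad\kappa=\tfrac{81}{1225}.
\end{gather*}
Let $T_n^{L,H}=Z^{-1}\int\epsilon\,t^ne^{-\Gamma_{L,H}t}dt$. The two terms
proportional to $C$ in Eqn.~(\ref{eqn:odd}) cancel in $E[m]$, as required, and
\begin{equation}
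E[m]=\tfrac{18}{25}\,a_0a_\parallel a_\perp\sin\Delta\,(T_1^H-T_1^L)\,S .
\end{equation}
At $D=1$, Eqn.~(\ref{eqn:even}) gives $E[m^2]=v_LT_2^L+v_HT_2^H$ with
\begin{align}
v_L&=\kappa\big[y_0^2(9a_0^2+2a_\parallel^2)
+y_\parallel^2(2a_0^2+18a_\parallel^2)\nonumber\\
&\qquad+8y_0y_\parallel a_0a_\parallel\cos\Delta\big]=0.0616,\nonumber\\
v_H&=\kappa a_\perp^2(6y_0^2+18y_\parallel^2)=0.0324 .
\end{align}
For the step acceptance, $T_1^{L}=1.646$~ps, $T_1^H=2.128$~ps,
$T_2^{L}=4.79~\mathrm{ps}^2$ and $T_2^H=7.00~\mathrm{ps}^2$. Thus
$\partial_SE[m]=0.0416$~ps, $E[m^2]=0.522~\mathrm{ps}^2$ and
\begin{equation}
\sigma(\phi_s)\le17.4/\sqrt N .
\label{eqn:bound}
\end{equation}
Equations~(\ref{eqn:numeric}) and (\ref{eqn:corr}) give $30.5/\sqrt N$ for
counting, so the gain is equivalent to at least tripling the sample.

If background subtraction costs the same fraction of the precision as it does
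in Eqn.~(\ref{eqn:data}), the 2024 sample has an effective size
$N=0.0054^{-2}$. The statistical uncertainty is then at most 0.094~rad, or
0.056~rad after combination with Eqn.~(\ref{eqn:tagged}). These two figures are
forecasts, because the individual events are needed to evaluate
Eqn.~(\ref{eqn:cond}).

\section{Polarisation-dependent $CP$ sensitivity}
\label{sec:pol}
Now let the three parameters $\lambda_h=e^{\ell_h-i\phi_h}\neq-1$ differ.
Define $\alpha_h=A_h(1+\lambda_h)/2$ and $z_h=(1-\lambda_h)/(1+\lambda_h)$.
Equation~(\ref{eqn:LH}) gives
\begin{equation}
w_-\propto-2g_\perp\sum_kg_k\,\Im\!\left[\alpha_k^*\alpha_\perp
\!\left(z_\perp e^{-\Gamma_Lt}+z_k^*e^{-\Gamma_Ht}\right)\right].
\label{eqn:general}
\end{equation}
For pure phases, $z_h=i\tan(\phi_h/2)$. The four functions
$g_\perp g_ke^{-\Gamma_{L,H}t}$ are linearly independent, and the measured
strong phases give $\Re(\alpha_k^*\alpha_\perp)\neq0$. Hence $w_-$ vanishes
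identically only if all three phases are zero. No tuning of unequal phases, a
possibility raised in Ref.~\cite{bib:libby}, can hide them from the
time-dependent untagged distribution.

To first order $z_h=(i\phi_h-\ell_h)/2$, and the exponentials integrate to
$c\mp s$. The asymmetries become
\begin{equation}
A_U=-\tfrac c2K_U\cos\delta_\parallel\,\psi_\parallel,\quad
A_V=-\tfrac c2K_V\cos\delta_0\,\psi_0,
\end{equation}
where, with $\tau=s/c=0.075$,
\begin{align}
\psi_k={}&(1-\tau)\phi_\perp-(1+\tau)\phi_k\nonumber\\
&-\tan\delta_k\left[(1-\tau)\ell_\perp+(1+\tau)\ell_k\right].
\end{align}
No combination with tagged results is made here, so the LHCb averages that
include earlier data can be used. These are $A_U=0.0038\pm0.0053$ and
$A_V=0.0002\pm0.0053$ \cite{bib:lhcb26}. With the same acceptance assumed for
all the data,
\begin{equation}
\psi_\parallel=-0.020\pm0.028,\quad\psi_0=0.001\pm0.036 .
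\end{equation}
Their correlation is neglected, as its statistical and systematic parts nearly
cancel.

Two cases without direct $CP$ violation are of interest. If $\phi_0=0$, then
$\phi_\perp=0.001\pm0.038$~rad and $\phi_\parallel=0.020\pm0.042$~rad. The
tagged fit of Ref.~\cite{bib:lhcb19} made the same hypotheses and had
uncertainties of about 0.06~rad. Alternatively, new physics may add a small
multiple of the parity image of the SM Hamiltonian. This enters $A_\perp$ and
$A_k$ with opposite signs \cite{bib:rh,bib:ddl}, so that
$\phi_0=\phi_\parallel=-\phi_\perp\equiv\phi_R$. Both $\psi_k$ then equal
$-2\phi_R$ for any $\tau$, and
\begin{equation}
\phi_R=0.006\pm0.011~\mathrm{rad}.
\end{equation}
These limits depend on setting $\ell_h=0$. They do not replace the fit of
Ref.~\cite{bib:lhcb23} in which all six parameters are free.

\section{Conclusions}
\label{sec:conc}
Once the polarisation amplitudes are known, the two triple-product asymmetries
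of $\Bs\rightarrow\phi\phi$ determine both $\phi_s$ and $|\lambda|$. This
allows the untagged 2024 LHCb sample to be added to the tagged measurement,
giving $\phi_s=-0.058\pm0.064$~rad and $|\lambda|=1.023\pm0.023$. Both values
agree with the SM and are more precise than the best previous ones. The gain on
the phase, from $4.0^\circ$ to $3.7^\circ$, is modest, while the allowed region
of the two parameters shrinks by 30\%. The proper-time acceptance had to be
assumed, and the variations considered keep the uncertainty on the phase
between 0.062 and 0.066~rad.

An acceptance-free likelihood applied to the same events is expected to bring
the combined uncertainty to about $3.2^\circ$. A tagged fit of the 2024 data
will contain this information and should eventually do better, but it will need
tagging and proper-time resolution calibrations that the present method avoids.

\end{document}
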